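\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbb U}
\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\LA}{\mathcal A}
\newcommand{\LB}{\mathcal B}
\newcommand{\LC}{\mathcal C}
\newcommand{\LF}{\mathcal F}
\newcommand{\LG}{\mathcal G}
\newcommand{\LM}{\mathcal M}
\newcommand{\LO}{\mathcal O}
\newcommand{\LW}{\mathcal W}
\newcommand{\LZ}{\mathcal Z}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\CLE}{\mathrm{CLE}}
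\newcommand{\LP}{\mathrm{LP}}
\newcommand{\rr}{\mathfrak r_1}
\newcommand{\eps}{\epsilon}
\newcommand{\bs}{\boldsymbol}
\newcommand{\one}{\mathbf 1}
\newcommand{\ud}{\mathrm d}
\newcommand{\ii}{\mathfrak i}
\newcommand{\lr}{\leftrightarrow}

\title{Random-cluster interfaces conditional on one-arm events:\\ the Feng--Wu conjecture for $1\le q\le 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng and Wu conjectured that, for $q\in[1,4)$, critical random-cluster interfaces in a polygon conditional on a one-arm event converge to Loewner chains whose partition function solves the radial BPZ equations. They proved this for $q=2$. We prove the whole conjecture, and extend it to $q=4$, to all planar wirings of the boundary arcs, and to any finite number of interior points. The only scaling limit used as an input is the recently established convergence of a single Dobrushin interface in Jordan domains.
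\end{abstract}

\section{Introduction}

A family of commuting SLE curves is encoded by a partition function. When the curves start from points $e^{\ii\theta_1},\ldots,e^{\ii\theta_{2N}}$ on the boundary of the unit disc $\U$ and the origin is marked, Dub\'edat's commutation relation~\cite{Dub} leads to the radial BPZ equations: for some constant $\aleph$ and all $j$,
\begin{equation}\label{eq:BPZ}
\frac{\kappa}{2}\frac{\partial_j^2\LZ}{\LZ}+\sum_{\ell\ne j}\left(\cot\Big(\frac{\theta_\ell-\theta_j}{2}\Big)\frac{\partial_\ell\LZ}{\LZ}-\frac{(6-\kappa)/(4\kappa)}{\sin^2((\theta_\ell-\theta_j)/2)}\right)=\aleph .
\end{equation}
The solutions are studied in~\cite{KWW,FW,HW}. Feng and Wu~\cite[Conjecture~1.1]{FW} predicted that one particular solution describes the interfaces of the critical random-cluster model with $q\in[1,4)$, when an interior point is conditioned to be connected to the wired boundary. Their main theorem is the case $q=2$. In this article we treat all $q\in[1,4]$. Throughout, we fix
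\[
\kappa\in[4,6],\quad \sqrt q=-2\cos\frac{4\pi}{\kappa},\quad h=\frac{6-\kappa}{2\kappa},\quad \rr=\frac{(3\kappa-8)(8-\kappa)}{32\kappa},\quad \sigma=\frac8\kappa-1\in[\tfrac13,1].
\]

\subsection{Random-cluster model}

We use discrete polygons on $\delta\Z^2$ as in~\cite[Section~3.1]{FW}. The arcs $(x^\delta_{2j-1}x^\delta_{2j})$ are wired and the other arcs are free. A \emph{wired domain} has no marked points and a fully wired boundary.

\begin{definition}\label{def:cvg}
Discrete polygons $(\Omega^\delta;x_1^\delta,\ldots,x_{2N}^\delta)$ \emph{converge} to $(\Omega;x_1,\ldots,x_{2N})$, along a sequence $\delta\to0$, if there are conformal maps $\psi_\delta:\U\to\Omega^\delta$ and $\psi:\U\to\Omega$, with inverses $\varphi_\delta$ and $\varphi$, such that:
\begin{itemize}
\item $\psi_\delta\to\psi$ locally uniformly, and $\varphi_\delta(x_j^\delta)\to y_j:=\varphi(x_j)=e^{\ii\theta_j}$ with $\theta_1<\cdots<\theta_{2N}<\theta_1+2\pi$;
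\item $\partial\Omega$ is locally connected, that is, $\psi$ extends to a continuous map from $\overline\U$ to the sphere $\widehat\C$.
\end{itemize}
Convergence of wired domains is defined in the same way.
\end{definition}

This is implied by the close-Carath\'eodory convergence to a polygon assumed in~\cite{FW}.

Let $\LP_N$ be the set of planar link patterns on $2N$ points. A planar way of connecting the wired arcs outside $\Omega^\delta$ is encoded by some $\beta\in\LP_N$, and we write $\PP_\beta^\delta$ for the corresponding critical measure. Let $\eta_j^\delta$ be the interface starting from $x_j^\delta$. Put $\gamma_j^\delta=\varphi_\delta(\eta_j^\delta)$ and $\bs\gamma^\delta=(\gamma_1^\delta,\ldots,\gamma^\delta_{2N})$, and let $\vartheta^\delta\in\LP_N$ be the pattern that the interfaces form. Curves are compared in the uniform metric modulo reparameterization; see Remark~\ref{rem:top} for other coordinates.

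Let $\QQ_\alpha$ be the law of global $N$-$\SLE_\kappa$ with pattern $\alpha$ in $(\U;y_1,\ldots,y_{2N})$, with expectation $\E_\alpha$ and pure partition function $\LZ_\alpha$. Let $\LM_{\alpha,\beta}$ be $\sqrt q$ raised to the number of loops obtained by gluing $\alpha$ to $\beta$. The chords of $\alpha$ cut the disc into $N+1$ faces, each adjacent only to wired arcs or only to free arcs. For $w\notin\bs\gamma$, the sides of the curves on which $w$ lies select one face. We write $\LW(\bs\gamma;w)$ for the event that this face is wired, as in~\cite[Definitions~2.7 and~3.7]{FW}. With $\CR$ denoting the conformal radius, set
\[
\LF_\beta=\sum_{\alpha\in\LP_N}\LM_{\alpha,\beta}\LZ_\alpha,\qquad
\LG_\beta=\sum_{\alpha\in\LP_N}\LM_{\alpha,\beta}\LZ_\alpha\,\E_\alpha\big[\one_{\LW(\bs\gamma;0)}\CR(\U\setminus\bs\gamma;0)^{-\rr}\big].
\]
These are functions of $\bs\theta=(\theta_1,\ldots,\theta_{2N})$. Finally, let $\varpi_\delta$ be the probability that $0$ is connected to the boundary in the wired lattice approximation of $\U$.

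\begin{theorem}\label{thm:main}
Let $q\in[1,4]$, $N\ge1$ and $\beta\in\LP_N$. Suppose that the polygons converge, that the vertices $z^\delta$ tend to $z\in\Omega$, and that $\varphi(z)=0$. Let $\LA^\delta$ be the event that an open path connects $z^\delta$ to a wired arc.
\begin{enumerate}
\item Under $\PP^\delta_\beta[\,\cdot\mid\LA^\delta]$, the collection $\bs\gamma^\delta$ converges weakly to the law
\[
\frac1{\LG_\beta}\sum_{\alpha\in\LP_N}\LM_{\alpha,\beta}\LZ_\alpha\,\one_{\LW(\bs\gamma;0)}\,\CR(\U\setminus\bs\gamma;0)^{-\rr}\,\QQ_\alpha[\ud\bs\gamma].
\]
\item Under this law, until $y_{j-1}$ or $y_{j+1}$ is disconnected from $0$, the radial driving function $\xi$ of $\gamma_j$ satisfies
\[
\ud\xi_t=\sqrt\kappa\,\ud B_t+\kappa(\partial_j\log\LG_\beta)(V_t^{(1)},\ldots,\xi_t,\ldots,V_t^{(2N)})\,\ud t,\qquad \ud V_t^{(i)}=\cot\Big(\frac{V_t^{(i)}-\xi_t}2\Big)\ud t,
\]
with $\xi_0=\theta_j$ and $V_0^{(i)}=\theta_i$ for $i\ne j$. The function $\LG_\beta$ solves~\eqref{eq:BPZ} with $\aleph=\frac{16-\kappa^2}{32\kappa}$.
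\item We have $\PP_\beta^\delta[\LA^\delta]/\varpi_\delta\to\CR(\Omega;z)^{-\rr}\,\LG_\beta/\LF_\beta$.
\end{enumerate}
\end{theorem}

For $q<4$ and $\beta=\{\{1,2\},\ldots,\{2N-1,2N\}\}$, the first two items give~\cite[Conjecture~1.1]{FW}. The proof uses the following theorem, from a recent preprint of OpenAI, as a black box.

\begin{theorem}[{\cite[Section~1.2, part (i) of the main theorem]{OAI}}]\label{thm:input}
Let $q\in[1,4]$, and let $D$ be a bounded Jordan domain with distinct boundary points $a,b$. Consider simple closed lattice polygons with two marked vertices whose marked boundary parameterizations converge uniformly to that of $(D;a,b)$ as $\delta\to0$. Then the critical Dobrushin interface converges weakly, as a curve, to chordal $\SLE_\kappa$ in $(D;a,b)$.
\end{theorem}

\subsection{Several interior points}

Theorem~\ref{thm:main} comes from a statement with any number of interior points. The power of the conformal radius is then replaced by the following functions.

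\begin{proposition}\label{prop:wired}
Let $q\in[1,4]$. Suppose that wired domains $D^\delta$ converge to $D$, and that vertices $z_1^\delta,\ldots,z_m^\delta$ tend to distinct points $z_1,\ldots,z_m\in D$. Then
\[
P(D;z_1,\ldots,z_m):=\lim_{\delta\to0}\varpi_\delta^{-m}\,\PP[z_i^\delta\lr\partial D^\delta\text{ for all }i]
\]
exists in $(0,\infty)$ and does not depend on the approximation. The product $P(D;z_1,\ldots,z_m)\prod_i\CR(D;z_i)^{\rr}$ is conformally invariant, and equals $1$ when $m=1$.
\end{proposition}

For distinct $z_1,\ldots,z_m\in\Omega$, define
\[
\Pi(\bs\gamma)=\prod_{i=1}^m\one_{\LW(\bs\gamma;\varphi(z_i))}\ \prod_{U}P\big(U;(z_i)_{z_i\in U}\big),
\]
where $U$ runs over the components of $\psi(\U\setminus\bs\gamma)$ that contain some $z_i$.

\begin{theorem}\label{thm:multi}
Let $q\in[1,4]$, $N\ge1$ and $\beta\in\LP_N$. Suppose that the polygons converge and that $z_i^\delta\to z_i$. Let $\LA_m^\delta$ be the event that each of $z_1^\delta,\ldots,z_m^\delta$ is connected to a wired arc. For every bounded continuous function $F$,
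\begin{equation}\label{eq:multi}
\lim_{\delta\to0}\varpi_\delta^{-m}\,\E_\beta^\delta\big[F(\bs\gamma^\delta)\one_{\LA_m^\delta}\big]=\sum_{\alpha\in\LP_N}\frac{\LM_{\alpha,\beta}\LZ_\alpha}{\LF_\beta}\,\E_\alpha[F(\bs\gamma)\Pi(\bs\gamma)].
\end{equation}
The right-hand side is finite and positive for $F=1$. In particular, $\bs\gamma^\delta$ conditional on $\LA_m^\delta$ has a conformally invariant scaling limit.
\end{theorem}

Limits like the one in Proposition~\ref{prop:wired} are known for triangular site percolation~\cite{Cam}, for $q=2$~\cite{CF}, and for $q=4$, where they follow from the convergence to $\CLE_4$~\cite{ADHLM}. We do not give a closed formula for $P$ when $m\ge2$.

\subsection{Relation between Theorem~\ref{thm:main} and Theorem~\ref{thm:input}}

The last step of our proof is that of~\cite{FW}: given the interfaces, the one-arm event takes place in a wired domain. It is observed in~\cite[Remark~1.6]{FW} that this strategy extends to other $q$ once convergence to SLE and to CLE is available. These inputs are needed in the random domains cut out by interfaces, which converge only in the Carath\'eodory sense. Theorem~\ref{thm:input} concerns uniform approximations of Jordan domains, and the loop convergence stated in~\cite{OAI} concerns the whole plane. We derive everything that is needed from Theorem~\ref{thm:input}, without using loop convergence. Besides Proposition~\ref{prop:wired}, there are two intermediate steps.

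\begin{proposition}\label{prop:dob}
For $N=1$ and polygons converging as in Definition~\ref{def:cvg}, the curve $\gamma_1^\delta$ converges weakly to chordal $\SLE_\kappa$ in $(\U;y_1,y_2)$.
\end{proposition}

\begin{proposition}\label{prop:poly}
For $N\ge1$ and converging polygons, the law of $\bs\gamma^\delta$ under $\PP_\beta^\delta$ converges weakly to $\LF_\beta^{-1}\sum_\alpha\LM_{\alpha,\beta}\LZ_\alpha\QQ_\alpha$.
\end{proposition}

For $q=2$, Proposition~\ref{prop:poly} is due to~\cite{BPW,Izy,FPW}, and we follow~\cite{BPW} in identifying the curves by resampling. The connection probabilities with four marked points were found for CLE in~\cite{MW}. A lattice version for $q<4$ is a step in the proof of Theorem~\ref{thm:input} in~\cite{OAI}.

Propositions~\ref{prop:wired} and~\ref{prop:poly} rest on one comparison. Changing the boundary condition on an arc of length $\eps$ is a monotone operation, and it creates a macroscopic interface with probability of order $\eps^\sigma$. For the predicted limits, its effect is only $o(\eps^\sigma)$. Any other candidate limit is then incompatible with monotonicity. We never use crossing estimates up to an unfavourable boundary, which fail at $q=4$.

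\paragraph{Outline.}
We prove Proposition~\ref{prop:dob} in Section~\ref{sec:dob} and Proposition~\ref{prop:poly} in Section~\ref{sec:poly}. Section~\ref{sec:arm} contains the proofs of Proposition~\ref{prop:wired} and of Theorems~\ref{thm:main} and~\ref{thm:multi}. A mixing lemma is proved in Appendix~\ref{app}.

\section{Dobrushin domains and proof of Proposition~\ref{prop:dob}}\label{sec:dob}

We first collect three estimates. We then extend Schramm's formula from Jordan domains to the domains of Definition~\ref{def:cvg}, and use it as a martingale observable.

\subsection{Preliminaries on random-cluster models}

We write $B_r(w)$ for discs, $A_{r,R}(w)$ for annuli, and $d$ for the spherical distance. We freely use the FKG inequality, monotonicity in the graph and in the boundary condition, the domain Markov property, and self-duality. Bulk RSW estimates and ratio mixing hold for all $q\in[1,4]$ by~\cite[Theorems~3--5]{DST}.

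Interfaces are drawn as disjoint simple curves. Each has an open path along its \emph{primal side} and a dual-open path along its \emph{dual side}. Revealing interfaces, or initial pieces of them, leaves discrete polygons or domains with a wired or free boundary. We ignore displacements by a bounded number of lattice steps; their images under $\varphi_\delta$ are uniformly small by Beurling's estimate.

Suppose that the images in $\U$ of the revealed curves converge uniformly, and that the limits avoid a given point. Then the complementary component of that point converges in the Carath\'eodory sense, and the limit has a locally connected boundary. Thus Definition~\ref{def:cvg} is stable under exploration. Whenever we use this, we pass to almost sure convergence by Skorokhod's theorem.

\begin{lemma}\label{lem:RSW}
There are constants $c,C>0$, depending only on $q$, with the following property. Let $G$ be a finite subgraph of $\delta\Z^2$. Let $A$ be either $A_{r,R}(w)$, or the preimage of $A_{r,R}(w)$ under a conformal map from a discrete domain containing $G$ onto $\U$. If the boundary condition on $G$ wires no vertex of $A$, then an open path crosses $A$ with probability at most $C(r/R)^c$. The same holds for the dual model.
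\end{lemma}

Here $r$ is understood to exceed the local size of a lattice step, except in the second case with $w\in\partial\U$, where no restriction is needed.

\begin{proof}
By monotonicity we may add all missing edges of $A$ and wire its two ends. The Euclidean case then follows from the RSW estimate for dual circuits. If $w\in\partial\U$, then $A$ is a quadrilateral with free lateral sides and extremal length of order $\log(R/r)$. This case follows from the Euclidean one by the extremal length argument of~\cite[Proposition~2.6]{KS}. For other $w$, split the annulus at radius $\mathrm{dist}(w,\partial\U)$ and apply Koebe's theorem to the inner part.
\end{proof}

Revealing an open cluster leaves a free boundary behind. Hence, in the setting of the lemma,
\begin{equation}\label{eq:kcl}
\PP[\text{the configuration in $A$ has $k$ distinct clusters crossing }A]\le\big(C(r/R)^c\big)^k.
\end{equation}

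For a finite graph $G$ containing a path $\ell$, let $\mu_G$ be the critical measure in which $\ell$ is open and there is no other wiring. Let $\LC$ be the cluster of $\ell$.

\begin{lemma}\label{lem:del}
If $\ell\subset G'\subset G$, the laws of $\LC$ under $\mu_G$ and $\mu_{G'}$ are at total variation distance at most $\mu_G[\LC\not\subset G']$.
\end{lemma}

\begin{proof}
Let $E$ be the event that all edges of $G\setminus G'$ are closed, and let $S\subset G'$. Given $\LC=S$, the remaining edges carry a free measure on a subgraph of $G$. Thus $\mu_G[E\mid\LC=S]\ge\mu_G[E]$. By Bayes' formula, $\mu_{G'}[\LC=S]\ge\mu_G[\LC=S]$.
\end{proof}

The next lemma says that deep fjords are not visited. For curves, a result of this kind is due to Karrila~\cite{Kar}.

\begin{lemma}\label{lem:fjord}
Let $\chi_\delta:\U\to\C$ be univalent maps converging locally uniformly to a map $\chi$ that extends continuously to $\overline\U$, with values in $\widehat\C$. Let $S_\delta\subset\U$ be random sets such that $\PP[S_\delta\cap B_r(y)\ne\emptyset]\le Cr^c$ for all $y\in\partial\U$ and $r>0$. Then $\sup_{w\in S_\delta}d(\chi_\delta(w),\chi(w))\to0$ in probability.
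\end{lemma}

\begin{proof}
Consider the dyadic Whitney boxes $Q$ of $\U$ of size $2^{-n}$. By the length-area principle, the squared spherical diameter of $\chi_\delta(Q)$ is at most a constant times the spherical area of the image of a slightly enlarged box. For each $n$, these areas have a bounded sum.

Call $Q$ marked if it meets a segment $[0,w]$ with $w\in S_\delta$. This has probability at most $C2^{-cn}$. Therefore $\E[\max_{Q\text{ marked}}\mathrm{diam}\,\chi_\delta(Q)]\le C2^{-cn/2}$. Let $w_n$ be the radial projection of $w$ onto the closed disc of radius $1-2^{-n}$. Summing over scales gives
\[
\E\Big[\sup_{w\in S_\delta}d(\chi_\delta(w),\chi_\delta(w_n))\Big]\le C2^{-cn/2}.
\]
Let $\delta\to0$ and then $n\to\infty$, using the uniform continuity of $\chi$.
\end{proof}

\subsection{Removing a thin tube}

Fix a point $z$, and put
\[
f(G)=\mu_G[z\text{ belongs to }\LC\text{ or is surrounded by a circuit of }\LC].
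\]
This is increasing in $G$. We show that a free slit following a Jordan arc can be thickened at negligible cost.

\begin{lemma}\label{lem:tube}
Let $H$ be a homeomorphism of $Q=[-2,2]\times[-1,1]$ into $\C\setminus\{z\}$, and suppose that $\ell$ avoids $H(Q)$. Assume that every edge in $H(Q)$ missing from $G$ meets $H([-2,2]\times[-\eps,\eps])$, and that no path of $G$ crosses $H(Q)$ from bottom to top. Obtain $G'$ from $G$ by deleting the edges that meet $H([-1,1]\times[-\eps,\eps])$. Then $f(G)-f(G')\to0$ as $\delta\to0$ and then $\eps\to0$, uniformly in $G$ and $\ell$.
\end{lemma}

\begin{proof}
We describe sets in the coordinates given by $H$. By planar duality, a simple dual path $\Gamma$ crosses $[-2,2]\times[-2\eps,2\eps]$ from left to right without crossing an edge of $G$. Let $V$ be the part of $Q$ above $\Gamma$, and let $\Sigma=\partial V\setminus\Gamma$. Let $R$ be the set of edges of $G\setminus G'$ in $V$. We compare $G$ with $G\setminus R$. The argument uses nothing about the edges below $\Gamma$, so it can then be repeated on the other side.

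For $\eps\ll s<1/8$, let $M_s$ be the part of $G$ in $V\cap([-1-s,1+s]\times[-1,s])$.

\emph{Step 1: the two laws are close outside $U:=M_{2s}$.} The graph $U$ is attached to the rest of $G$ only along its left, top and right sides. Let $\mu_U^1$ and $\mu_U^0$ be the measures with these sides wired and free, respectively. Let $E$ be the event that these sides are not connected to $M_s$. On $E$, revealing their cluster leaves a free measure on a subgraph of $U$. Hence $\mu^1_U[R\text{ closed}\mid E]\ge\mu_U^0[R\text{ closed}]$, and so
\begin{equation}\label{eq:RN}
1\le\frac{\mu_U^0[R\text{ closed}]}{\mu_U^1[R\text{ closed}]}\le\frac{\mu^1_{U\setminus R}[E]}{\mu^1_U[E]}.
\end{equation}

Both $U$ and $U\setminus R$ lie between the rectangles $[-1-2s,1+2s]\times[\pm3\eps,2s]$. By monotonicity, we can bound the two probabilities on the right of~\eqref{eq:RN} using lattice Dobrushin polygons approximating these rectangles. By Theorem~\ref{thm:input}, both bounds tend to the probability that $\SLE_\kappa$ joining the lower corners of $H([-1-2s,1+2s]\times[0,2s])$ avoids $H([-1-s,1+s]\times[0,s])$. (If necessary, shrink the inner box slightly to make this a continuity event.) This probability is positive, so the right-hand side of~\eqref{eq:RN} tends to $1$.

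Given any configuration outside $U$, the probability that $R$ is closed lies between its values under $\mu_U^1$ and $\mu_U^0$. Thus the density of $\mu_{G\setminus R}$ with respect to $\mu_G$, on the edges outside $U$, tends to $1$ uniformly.

\emph{Step 2: the edges of $U$ are not pivotal.} We work under either measure. Reveal the clusters of the vertices of $\Sigma$ in the configuration restricted to $V\setminus U$, in order along $\Sigma$. Call a cluster long if it reaches $U$. Every long cluster crosses one of a fixed finite family of annuli. By~\eqref{eq:kcl}, the number of long clusters is tight, uniformly in $s$.

When a long cluster is found, follow the dual path along its boundary, starting just after its last vertex on $\Sigma$, until this path reaches $U$ or $\Gamma$. Continue vertically down to $\Gamma$, and call this last piece the gate. Its length in coordinates is at most $3s$. We obtain a crosscut of $V$ that open paths can cross only at the gate. The region beyond it is unrevealed and contains all later long clusters. Its boundary is free, except on $\Sigma$ and at the gate. By Lemma~\ref{lem:RSW} and the uniform continuity of $H$, the gate is connected to $\Sigma$ within this region with a conditional probability that tends to $0$ with $s$.

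Thus, with probability tending to $1$ as $s\to0$, no two long clusters are connected in $V$. In that case every open path in $V$ between vertices of $\Sigma$ can be replaced by one that avoids $U$. Since $H(Q)$ is simply connected and avoids $z$, such replacements preserve winding numbers around $z$. Closing $U$ then does not change the event defining $f$.

By Step 2, $f(G)$ and $f(G\setminus R)$ are approximated by the probabilities of one event that depends only on the edges outside $U$. Apply Step 1, and then let $s\to0$.
\end{proof}

\subsection{Schramm's formula}

The \emph{angle} of a boundary arc seen from $z$ is $2\pi$ times its harmonic measure. If the wired arc has angle $\theta$, then by~\cite{Sch} the point $z$ lies on the wired side of $\SLE_\kappa$ with probability
\begin{equation}\label{eq:S}
S(\theta)=\int_0^\theta\sin^{\sigma-1}(t/2)\,\ud t\Big/\int_0^{2\pi}\sin^{\sigma-1}(t/2)\,\ud t.
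\end{equation}

\begin{lemma}\label{lem:schramm}
For converging Dobrushin domains and $z^\delta\to z\in\Omega$, the probability that $z^\delta$ is on the primal side of the interface tends to $S(\theta)$.
\end{lemma}

\begin{proof}
By duality, it suffices to bound the upper limit by $S(\theta)$. The event says that the cluster of the wired arc separates $z^\delta$ from the free arc. We assume $\psi(0)=z$, define $f$ using $z^\delta$, and fix $\tau>0$.

\emph{Step 1: moving the wired arc inwards.} Choose a circular crosscut $\lambda$ of $\U$ that separates $0$ from the wired arc and has angle at most $\theta+\tau$. We take its endpoints $a,b$ inside the free arc, with $\psi(a)$ and $\psi(b)$ finite and distinct. Let $O=\U\cap(B_s(a)\cup B_s(b))$. For small $s$, the wired cluster meets $\psi_\delta(O)$ with probability at most $\tau$, by Lemma~\ref{lem:RSW}.

Put $\Lambda=\psi(\lambda)$. Let $\ell$ be a compact subarc of $\Lambda\cap\Omega$ such that its endpoints and the rest of $\Lambda\cap\Omega$ lie in $\psi(O)$. Delete the edges meeting $\psi_\delta(O)$, add an open simple lattice path $\ell^\delta$ approximating $\ell$, and discard everything behind it. Call the resulting graph $G_0$. By Lemma~\ref{lem:del} and monotonicity, the probability in the statement is at most $f(G_0)+\tau$.

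\emph{Step 2: cutting the fjords.} The path $\varphi_\delta(\ell^\delta)$ stays away from $\partial\U$, so Lemma~\ref{lem:fjord} applies to $\varphi_\delta(\LC)$. Delete all edges containing a point $w$ with $d(w,\psi(\varphi_\delta(w)))>\eps_\delta$, where $\eps_\delta\to0$ slowly enough. By Lemma~\ref{lem:del}, the resulting graph $G_1$ satisfies $f(G_1)=f(G_0)+o(1)$. Every path in $G_1$ is uniformly $\eps_\delta$-close to a path in $\Omega$.

\emph{Step 3: replacing the boundary by a tree.} The set $\partial\Omega$ is a curve, hence arcwise connected. Adding one arc at a time, we find a finite tree $T\subset\widehat\C\setminus\Omega$ of Jordan arcs that is as dense in $\partial\Omega$ as we wish and has $\psi(a),\psi(b),\infty$ among its vertices. Let $D_0$ be the component of $z$ in $\widehat\C\setminus(T\cup\Lambda)$. By Beurling's estimate, we can choose $T$ so that $\Lambda$ has angle at most $\theta+2\tau$ in $D_0$.

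Let $\LB$ be a union of open spherical discs around the vertices of $T$. We take them so small that, in any graph, the cluster of $\ell^\delta$ meets $\LB$ with probability at most $\tau$. Let $K\subset\psi(O)$ be a compact neighbourhood of $\overline{\Lambda\setminus\ell}\setminus\LB$. By the Schoenflies theorem, each arc of $T$ equals $H_i([-4,4]\times\{0\})$ for some homeomorphism $H_i$ of the sphere. After reparameterizing, we may assume that the part with $|x|\ge1$ lies in $\LB$, and that the sets $H_i(Q)$ are disjoint from each other and from $\Lambda\cup K\cup\{z,\infty\}$.

Fix a small $\eps>0$. Form $G_2$ by adding to $G_1$ all edges of a large box that meet neither $K$ nor any strip $H_i([-2,2]\times[-\eps,\eps])$. Then $f(G_1)\le f(G_2)$. Paths in $\Omega$ do not cross $T$. By Step 2, for small $\delta$ no path of $G_2$ crosses $H_i(Q)$ from bottom to top. We apply Lemma~\ref{lem:tube} to each $H_i$ in turn, and then delete the edges meeting $\LB$. If $\eps$ is small enough, the resulting graph $G_3$ satisfies $f(G_2)\le f(G_3)+2\tau$ for small $\delta$.

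\emph{Step 4: a Jordan domain.} Apart from $\ell^\delta$, the graph $G_3$ stays at a distance $\eps'>0$ from $T\cup(\Lambda\setminus\ell)$, with $\eps'$ independent of $\delta$. Join the endpoints of $\ell$ by a crosscut of $D_0$ running close to the rest of its boundary. This gives a bounded Jordan domain $D'\subset D_0$ with $\ell\subset\partial D'$, containing all points of $D_0$ at distance at least $\eps'/2$ from $T\cup(\Lambda\setminus\ell)$. The arc $\ell$ has angle at most $\theta+2\tau$ in $D'$.

The parts of $G_3$ on the two sides of $\ell^\delta$ are independent, and $T$ contains $\infty$. Hence $f(G_3)$ is at most the probability that $z^\delta$ is on the primal side in a lattice approximation of $D'$ wired on $\ell^\delta$. By Theorem~\ref{thm:input}, $\limsup f(G_3)\le S(\theta+2\tau)$. Letting $\tau\to0$ completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:dob}}

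\begin{proof}[Proof of Proposition~\ref{prop:dob}]
Map to $(\HH;0,\infty)$. The interfaces satisfy the crossing condition of~\cite{KS}; see also~\cite[Theorem~6]{DST}. Along a subsequence, the curves and their driving functions therefore converge jointly to a Loewner curve, with maps $g_t$ and continuous driving function $W$.

Fix $w\in\HH$ and put $Z_t=g_t(w)-W_t$ for $t\le(\operatorname{Im}w)^2/16$. The slit domains converge in the sense of Definition~\ref{def:cvg}. The conditional probability that $w$ lies on a given side of the discrete curve is a bounded martingale. By Lemma~\ref{lem:schramm}, $S(2\arg Z_t)$ is a martingale in the limit.

Since $S'>0$, the process $W_t$ is a smooth function of this martingale and of $g_t(w)$. So $W$ is a semimartingale; let $A$ be its finite variation part. It\^o's formula gives
\[
\ud A_t+4\operatorname{Re}(1/Z_t)\big(\kappa^{-1}\ud\langle W\rangle_t-\ud t\big)=0 .
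\]
Take $w=L(\ii+1)$ and $w=L(\ii-1)$. The two values of $\operatorname{Re}(1/Z_t)$ have opposite signs up to a stopping time that tends to infinity with $L$. Hence $A=0$ and $\langle W\rangle_t=\kappa t$.
\end{proof}

\section{Multiple interfaces and proof of Proposition~\ref{prop:poly}}\label{sec:poly}

\subsection{Preliminaries on pure partition functions}

We use three facts about multiple SLE.

First, $\QQ_\alpha$ is the unique law on collections of curves with pattern $\alpha$ under which each curve, given the others, is chordal $\SLE_\kappa$ in the component having its endpoints on the boundary. See~\cite{BPW} for $\kappa=4$ and~\cite{Zhan} for $\kappa>4$.

Second, let $\zeta$ be a partial exploration: either $N-2$ whole curves, or, for $N=2$, one curve stopped before it disconnects the other marked points. Suppose that it leaves a quadrilateral whose two patterns $\hat\alpha,\hat\alpha'$ complete $\zeta$ to $\alpha,\alpha'$. The cascade relation and the martingale description of $\QQ_\alpha$ (\cite[Section~6]{Wu}; see also~\cite[Lemmas~2.5 and~2.6]{FW}) give
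\begin{equation}\label{eq:cascade}
\LZ_{\alpha'}\,\QQ_{\alpha'}[\ud\zeta]=\frac{\LZ_{\hat\alpha'}}{\LZ_{\hat\alpha}}(\U\setminus\zeta)\;\LZ_\alpha\,\QQ_\alpha[\ud\zeta].
\end{equation}
For $N=2$ and $\alpha=\{\{1,2\},\{3,4\}\}$, the cascade relation also says that the curve joining $y_3$ and $y_4$ has density
\begin{equation}\label{eq:marg}
\LZ_{34}\,H_{\U\setminus\gamma}(y_1,y_2)^h/\LZ_\alpha
\end{equation}
with respect to chordal $\SLE_\kappa$. Here $H_D$ is the boundary Poisson kernel and $\LZ_{ij}=H_\U(y_i,y_j)^h$.

Third, let $\alpha=\{\{1,2\},\{3,4\}\}$ and $\alpha'=\{\{1,4\},\{2,3\}\}$. Put $u=\frac{(y_2-y_1)(y_4-y_3)}{(y_3-y_1)(y_4-y_2)}$ and $F={}_2F_1(\frac4\kappa,1-\frac4\kappa;\frac8\kappa;\cdot)$. Then, by~\cite{Wu},
\[
\frac{\LZ_\alpha}{\LZ_{12}\LZ_{34}}=(1-u)^{2/\kappa}\frac{F(1-u)}{F(1)},\qquad
\frac{\LZ_{\alpha'}}{\LZ_{12}\LZ_{34}}=u^\sigma(1-u)^{-2h}\frac{F(u)}{F(1)}.
\]
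For $\kappa>4$ we have $\sigma<1$, and Gauss's connection formula gives $F(1-u)=F(1)-u^\sigma/\sqrt q+O(u)$. For $\kappa=4$ we have $F=1$. In both cases,
\begin{equation}\label{eq:cancel}
\LZ_\alpha+\LZ_{\alpha'}/\sqrt q=\LZ_{12}\LZ_{34}\,(1+o(u^\sigma))\qquad\text{as }u\to0 .
\end{equation}

\subsection{The curves given their link pattern}

Let $Z_\alpha^\delta$ be the sum of $\sqrt q^{\,\#\mathrm{loops}}$ over the configurations with $\vartheta^\delta=\alpha$. The loop representation shows that $\PP_\beta^\delta[\vartheta^\delta=\alpha]$ is proportional to $\LM_{\alpha,\beta}Z_\alpha^\delta$, and that the law given $\vartheta^\delta$ does not depend on $\beta$.

\begin{lemma}\label{lem:tight}
The laws of $\bs\gamma^\delta$ are tight. In every subsequential limit, almost surely, each curve avoids the marked points other than its endpoints. Moreover, its endpoints lie on the boundary of a single component of the complement of the other $N-1$ curves.
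\end{lemma}

\begin{proof}
Every annulus contains a concentric annulus with no marked point and at least $1/(2N+1)$ of its modulus. There, first reveal the clusters of the wired boundary pieces, of which there are at most two, and then apply~\eqref{eq:kcl}. It follows that $k$ traversals of $A_{r,R}(w)$ have probability at most $C_k(r/R)^{c_k}$, with $c_k\to\infty$. Tightness follows from~\cite{AB}.

Next, run $\gamma_k^\delta$ until it leaves $B_R(y_k)$, with $R$ small. This splits $B_R(y_k)\cap\U$ into a part with wired boundary and a part with free boundary. A different interface reaching $B_r(y_k)$ produces a dual crossing of the first part or an open crossing of the second. This has probability at most $C(r/R)^c$, which proves the claim about marked points.

For the last claim we use the following estimate. Reveal some interfaces, and let $\gamma$ be another one. Let $J$ be a wired arc of the remaining polygon that is not adjacent to the starting point of $\gamma$. Follow the boundary from this starting point along the adjacent wired arc, and let $K$ be the part between the end of that arc and $J$. Then
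\begin{equation}\label{eq:pinch}
\PP\left[\begin{array}{c}J\text{ is on the dual side of $\gamma$, and at some time the tip of $\gamma$ is joined}\\ \text{to $J$ by a crosscut of diameter at most $r$ at distance at least $R$ from }K\end{array}\right]\le C(r/R)^c.
\end{equation}
Indeed, stop at the first such time. The crosscut cuts off a region whose boundary is wired, apart from $K$ and the crosscut itself. By Lemma~\ref{lem:RSW}, a dual path joins $K$ to the crosscut in this region with probability at most $C(r/R)^c$. If there is no such path, an open path joins $J$ to the primal side of $\gamma$. This proves~\eqref{eq:pinch}.

With nothing revealed, \eqref{eq:pinch} and its dual show the following: a limit curve can touch the interior of a wired arc only if the arc is on its primal side, and the interior of a free arc only if the arc is on its dual side.

Now suppose that the endpoints of $\gamma_j$ are not on the boundary of a single limit component. Given the other curves, $\gamma_j^\delta$ lives in a Dobrushin domain. This domain must have crosscuts from its free arc to its wired arc whose diameters tend to $0$ and which stay away from the endpoints of $\gamma_j$. Otherwise a small disc could be moved through the domain from one endpoint to the other. Let $p$ be an accumulation point of such crosscuts. Then $p\in\gamma_j$, so $p$ is not a marked point.

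Suppose that $p\in\partial\U$, say on the primal side of $\gamma_j$. The free ends of the crosscuts then lie on another curve $\gamma_s^\delta$. The arc containing $p$ is touched by both $\gamma_j$ and $\gamma_s$. It is on the primal side of the first and on the dual side of the second, which was just excluded.

Hence the crosscuts stay away from $\partial\U$. They join the dual side of some $\gamma_s^\delta$ to the primal side of some $\gamma_t^\delta$. Apply~\eqref{eq:pinch} to $\gamma_s^\delta$, with $\gamma_t^\delta$ revealed and $J$ containing its primal side, so that $K\subset\partial\U$. By Fatou's lemma, this case has probability zero as well.
\end{proof}

\begin{lemma}\label{lem:resample}
Every subsequential limit of $\bs\gamma^\delta$ has law $\sum_\alpha p_\alpha\QQ_\alpha$, where $p_\alpha$ is the limit of $\PP_\beta^\delta[\vartheta^\delta=\alpha]$ along the subsequence.
\end{lemma}

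\begin{proof}
Condition on $N-1$ of the interfaces; they determine $\vartheta^\delta$. By Lemma~\ref{lem:tight}, the Dobrushin domain of the last interface converges in the sense of Definition~\ref{def:cvg}. By Proposition~\ref{prop:dob}, this interface converges to $\SLE_\kappa$ in the uniformizing coordinate of its own domain. The maps back to the coordinate $\varphi_\delta$ converge uniformly near its two endpoints, by Schwarz reflection. Away from the endpoints, Lemmas~\ref{lem:RSW} and~\ref{lem:fjord} apply. So the limit has the resampling property, and its law given the pattern $\alpha$ is $\QQ_\alpha$ whenever $p_\alpha>0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:poly}}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
For a subsequential limit, put $c_\alpha=p_\alpha/(\LM_{\alpha,\beta}\LZ_\alpha)$. We must show that $c_\alpha$ does not depend on $\alpha$. Up to a common factor, these numbers do not depend on $\beta$.

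\emph{Step 1: nearly degenerate quadrilaterals.} Let $N=2$ and take $\alpha,\alpha'$ as in~\eqref{eq:cancel}. We claim that
\begin{equation}\label{eq:deg}
c_{\alpha'}\ge\rho(u)\,c_\alpha,\qquad\text{where }\rho(u)\to1\text{ as }u\to0,
\end{equation}
with a function $\rho$ that depends only on $\kappa$.

We may assume $p_\alpha>0$ and $\beta=\alpha$. Send the marked points to $-\eps,\eps,1,-1\in\partial\HH$, so that $u\asymp\eps$. Let $E$ be the event that the cluster of $(x_3^\delta x_4^\delta)$ avoids a half-disc about $0$ of fixed radius close to $1/2$. We choose the radius so that the corresponding event for SLE is a continuity event. As $E$ is decreasing, its probability increases when $(x_1^\delta x_2^\delta)$ is made free. Proposition~\ref{prop:dob} and Lemma~\ref{lem:resample} give $p_\alpha\QQ_\alpha[E]\le\PP_{\SLE}[E]$, and $\PP_{\SLE}[E]>0$.

On $E$, the Poisson kernel in~\eqref{eq:marg} is at least that of the half-disc, which is $1-O(\eps^2)$ times that of $\HH$. Therefore, by~\eqref{eq:cancel},
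\[
1+\frac{c_{\alpha'}}{c_\alpha}\frac{\LZ_{\alpha'}}{\sqrt q\,\LZ_\alpha}=\frac1{p_\alpha}\ge(1-O(u^2))\frac{\LZ_{12}\LZ_{34}}{\LZ_\alpha}=1+\frac{\LZ_{\alpha'}}{\sqrt q\,\LZ_\alpha}+o(u^\sigma).
\]
Since $\LZ_{\alpha'}/\LZ_\alpha\asymp u^\sigma$, this proves~\eqref{eq:deg}.

\emph{Step 2: transfer by exploration.} Let $\zeta^\delta$ be an exploration as in~\eqref{eq:cascade} that converges jointly with the curves. Let $\LO$ be an open set of outcomes with $\QQ_{\alpha'}[\LO]>0$, on which the remaining quadrilaterals converge. Suppose that these quadrilaterals satisfy $\liminf Z_{\hat\alpha'}^\delta/Z_{\hat\alpha}^\delta\ge\rho\,\LZ_{\hat\alpha'}/\LZ_{\hat\alpha}$. We claim that $c_{\alpha'}\ge\rho\,c_\alpha$.

Put $g=\min(1,\mathrm{dist}(\cdot,\LO^c))$. The domain Markov property gives
\[
\E_\beta^\delta\big[g(\zeta^\delta);\vartheta^\delta=\alpha'\big]\ge\frac{\LM_{\alpha',\beta}}{\LM_{\alpha,\beta}}\,\E_\beta^\delta\Big[g(\zeta^\delta)\frac{Z^\delta_{\hat\alpha'}}{Z^\delta_{\hat\alpha}};\vartheta^\delta=\alpha\Big].
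\]
By Fatou's lemma and~\eqref{eq:cascade}, we get $c_{\alpha'}\E_{\alpha'}[g]\ge\rho\,c_\alpha\E_{\alpha'}[g]$, as claimed.

\emph{Step 3: all quadrilaterals.} Let $\zeta^\delta$ be $\gamma_1^\delta$ stopped on reaching $\overline{B_\eps(y_2)}$. It converges for all but countably many $\eps$. Let $\LO$ be the event that it gets there without touching the closed arc from $y_2$ to $y_4$ through $y_3$. This event has positive probability.

On $\LO$ the tip is accessible through $B_\eps(y_2)$, so the slit quadrilaterals converge. Every path from $(y_3y_4)$ to the arc between the tip and $y_2$ enters $\overline{B_\eps(y_2)}$. So the cross-ratio of the slit quadrilateral tends to $0$ with $\eps$, uniformly on $\LO$. Steps 1 and 2 give $c_{\alpha'}\ge c_\alpha$. Duality gives the reverse inequality.

\emph{Step 4: general $N$.} Suppose that $\alpha$ and $\alpha'$ share exactly $N-2$ links. Explore one interface from an endpoint of each shared link. Let $\LO$ be the event that these curves realize the shared links, avoid the other four marked points, and leave those points on the boundary of one component. This event has positive probability, by the cascade relation and because SLE stays near a given crosscut with positive probability. Steps 2 and 3 give $c_{\alpha'}\ge c_\alpha$, and equality follows by symmetry.

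Any two patterns are connected by such moves: re-pair the links containing $1$ and $2$ to create $\{1,2\}$, then create $\{3,4\}$, and so on. Hence $c_\alpha$ is constant.
\end{proof}

\section{One-arm events and proof of Theorems~\ref{thm:main} and~\ref{thm:multi}}\label{sec:arm}

In a wired or Dobrushin domain $D$, let $\LC$ be the cluster of the wired boundary. For a vertex $z$, put
\[
X=\CR(D\setminus\LC;z),\qquad Y=X/\CR(D;z)\in[0,1],
\]
with $X=0$ when $z\in\LC$. These are decreasing functions of the configuration. We first find their limits in wired domains, and then pass to one-arm events.

\subsection{Preliminaries on conformal radii}

Fix $\lambda>0$. Consider chordal $\SLE_\kappa$ in $\U$, where the free arc has angle $\theta$. Let $a(\theta)$ and $b(\theta)$ be the contributions to $\E[\CR(\U\setminus\gamma;0)^\lambda]$ from the events that $0$ is on the wired side and on the free side, respectively.

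In the radial parameterization, the angle satisfies $\ud\theta_t=\sqrt\kappa\,\ud B_t+\frac{\kappa-4}2\cot(\theta_t/2)\,\ud t$ by~\cite{SW}. It exits $(0,2\pi)$ at time $-\log\CR(\U\setminus\gamma;0)$, and it exits through $0$ exactly when the origin is on the wired side. Put $\nu=\sqrt{(1-4/\kappa)^2-8\lambda/\kappa}$. Let $\Psi$ be the multiple of
\[
{}_2F_1\big(1-\tfrac4\kappa+\nu,\,1-\tfrac4\kappa-\nu;\,\tfrac32-\tfrac4\kappa;\,\sin^2(\theta/4)\big)
\]
with $\Psi(2\pi)=1$. It is continuous on $[0,2\pi]$ and solves $\frac\kappa2\Psi''+\frac{\kappa-4}2\cot(\theta/2)\Psi'=\lambda\Psi$. Gauss's formula gives
\[
v:=\Psi(0)=-\cos(4\pi/\kappa)/\cos(\pi\nu).
\]
Optional stopping and~\eqref{eq:S} give, as $\theta\to0$,
\begin{equation}\label{eq:ab}
a(\theta)v+b(\theta)=\Psi(\theta)=v+O(\theta^2),\qquad 1-a(\theta)\ge S(\theta)\ge c\,\theta^\sigma.
\end{equation}

By~\cite{SSW}, we have $v=\E[Y_*^\lambda]$, where $Y_*$ is the conformal radius of the outermost $\CLE_\kappa$ loop around $0$ in $\U$. The explicit density given there shows that $Y_*$ has no atoms and that, for some $c_\kappa>0$,
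\begin{equation}\label{eq:tail}
\PP[Y_*\le t]\sim c_\kappa t^{\rr}\qquad\text{as }t\to0.
\end{equation}

We also need a deterministic inequality. If $z\in D'\subset D$ and $R$ is a closed connected set attached to $\partial D$, then
\begin{equation}\label{eq:CR}
\frac{\CR(D'\setminus R;z)}{\CR(D';z)}\ge\frac{\CR(D\setminus R;z)}{\CR(D;z)}.
\end{equation}
Indeed, run Brownian motion from $z$, killed on leaving $D'$. Minus the logarithm of the left-hand side is the expected value of the Green's function of $D'$, with pole $z$, at the point where the motion hits $R$. This increases with $D'$.

\subsection{Conformal radii in wired domains}

\begin{lemma}\label{lem:one}
For converging wired domains and $z^\delta\to z\in D$, the variable $Y$ converges in law to $Y_*$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$. Let $v^+$ be the supremum of $\limsup\E[Y^\lambda]$ over \emph{all} converging sequences of wired domains with an interior point. Let $v^-$ be the infimum of $\liminf\E[Y^\lambda]$ over the same class. It suffices to show that $v^+\le v\le v^-$.

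Consider first converging Dobrushin domains whose free arc has angle $\theta$, and reveal the interface. If $z$ is on the dual side, then $X$ converges to the conformal radius of its component. If $z$ is on the primal side, it lies in a converging sequence of wired domains. Proposition~\ref{prop:dob} and Fatou's lemma give
\begin{equation}\label{eq:dobY}
a(\theta)v^-+b(\theta)\le\liminf\E[Y^\lambda]\le\limsup\E[Y^\lambda]\le a(\theta)v^++b(\theta).
\end{equation}

\emph{Upper bound.} Making an arc of angle $\theta$ free increases $X$ stochastically. Hence $v^+\le a(\theta)v^++b(\theta)$. By~\eqref{eq:ab}, $(1-a(\theta))(v^+-v)\le C\theta^2$. Since $\sigma<2$, letting $\theta\to0$ gives $v^+\le v$.

\emph{Lower bound.} Normalize $\psi_\delta(0)=z^\delta$, and use the coordinates $(x,y)\mapsto\psi_\delta(e^{\ii\eps(x+\ii y)})$. Put
\[
R=[-3,3]\times[0,3],\qquad K=\{1\le|x|\le3\}\times[0,3],\qquad J=[-1,1]\times\{0\}.
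\]
Removing $R$ or $K$ multiplies the conformal radius by $1-O(\eps^2)$. In $D^\delta\setminus K$, the arc $J$ has angle $\theta\asymp\eps$.

Let $E$ be the event that a dual path in $[-1,1]\times[1,2]$ joins the two parts of $K$. By Koebe's theorem and the bulk RSW estimate, $\PP[E]\ge c$ for small $\delta$. The constant $c$ depends neither on $\eps$ nor on the sequence of domains.

On $E$, reveal $K$, the lowest such path, and all edges below this path between the two parts of $K$. The unrevealed configuration has a free boundary along the path. It is therefore dominated by the restriction of the Dobrushin measure on $D^\delta\setminus K$ with free arc $J$. In a monotone coupling, $\LC$ is contained in the union of $R$ and the Dobrushin cluster. By~\eqref{eq:CR}, adding $R$ costs at most a factor $1-O(\eps^2)$ in $X$.

On $E^c$, reveal $R$. The rest is dominated by the wired measure on $D^\delta\setminus R$.

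Along a subsequence on which $\PP[E]\to p\ge c$, we obtain from~\eqref{eq:dobY} that
\[
\liminf\E[Y^\lambda]\ge p\big(a(\theta)v^-+b(\theta)\big)+(1-p)v^--C\eps^2.
\]
Suppose that $v^-<v$. By~\eqref{eq:ab}, the right-hand side is at least $v^-+c\,\eps^\sigma(v-v^-)-C\eps^2$. For small $\eps$ this exceeds $v^-$ by an amount independent of the sequence. That contradicts the definition of $v^-$.
\end{proof}

A discrete domain may split into several domains in the limit. We therefore consider the following situation.
\begin{itemize}
\item[$(*)$] The domains $D^\delta$ are wired, the vertices $z_1^\delta,\ldots,z_m^\delta$ tend to distinct points $z_i$, and $D^\delta$ seen from $z_i$ converges to a domain $D_i\ni z_i$ as in Definition~\ref{def:cvg}.
\end{itemize}
Any two of the $D_i$ are equal or disjoint, which divides the indices into blocks. We write $X_i,Y_i$ for the variables at $z_i^\delta$.

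\begin{lemma}\label{lem:joint}
Under $(*)$, the vector $(Y_1,\ldots,Y_m)$ converges in law. In the limit, different blocks are independent. The law of a block depends only on the conformal type of its domain with its marked points.
\end{lemma}

\begin{proof}
Choose disjoint lattice subdomains of $D^\delta$, one converging to each of the distinct $D_i$, and wire everything outside them. In a monotone coupling each $X_i$ decreases. By Lemma~\ref{lem:one}, its mean changes by $o(1)$, so $X_i$ changes by $o(1)$ in $L^1$. The new blocks are independent. This reduces the statement to the case of a single block.

We proceed by induction on $m$; the case $m=1$ is Lemma~\ref{lem:one}. Consider pairs of sequences, possibly with different meshes, that each have a single block of size $m$ and whose limits are conformally equivalent. Let $w\le m$ be the supremum, over all such pairs, of the upper limit of the $L^1$-Wasserstein distance between the two laws of $(Y_1,\ldots,Y_m)$. It suffices to prove that $w=0$.

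By averaging over its position, we find a boundary arc with angle $\theta$ from $z_1$ and angle at most $m\theta$ from every $z_i$. Make the corresponding arcs free in both sequences. This is a monotone change. By~\eqref{eq:dobY} and~\eqref{eq:ab} with $\lambda=1$, it moves each law by at most $C_m\theta^2+o(1)$.

Couple the two interfaces so that they converge to the same SLE in $\U$, and condition on them. For points on the free side, $Y_i$ has the same limit in both sequences. For the other points, $Y_i$ is the corresponding variable in the remaining wired domain, multiplied by a factor that has the same limit, at most $1$, in both sequences. So the upper limit of the conditional distance is at most $w$. By induction and the first paragraph, it is $0$ unless all $m$ points lie in one component on the wired side. In particular it is $0$ when $z_1$ is on the free side. Hence
\[
w\le 2C_m\theta^2+(1-c\,\theta^\sigma)\,w .
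\]
Letting $\theta\to0$ gives $w=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:wired}}

The next lemma is a version of Kesten's argument for the incipient infinite cluster~\cite{Kes}; compare~\cite[Lemma~A.1]{FW}. We prove it in Appendix~\ref{app}.

\begin{lemma}\label{lem:mix}
For every $\tau>0$ there is $L$ with the following property. For all $t\ge10\delta$ there is a number $\varrho(t/\delta)>0$ such that, in every wired domain containing $B_{Lt}(z)$,
\[
1-\tau\le\frac{\PP[X=0]}{\varrho(t/\delta)\,\PP[X\le t]}\le1+\tau .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:wired}]
We work under $(*)$. Fix $r$ such that the discs $B_{2r}(z_i)\subset D_i$ are disjoint. Fix $\tau>0$, and put $t_i=t\,\CR(D_i;z_i)$ with $t$ small.

The events $\{X_i=0\ \forall i\}$ and $\{X_i\le t_i\ \forall i\}$ are increasing. By FKG and RSW, given either of them, all the annuli $A_{Lt_i,r}(z_i^\delta)$ contain open circuits with probability at least $1-\tau$. Condition on the outermost circuits and on the edges outside them. Both events require the circuits to be connected to $\partial D^\delta$, because $X_i$ is at least the distance from $z_i^\delta$ to $\LC$. When the circuits are so connected, each $X_i$ is the corresponding variable for the wired domain inside the $i$th circuit, and these domains are independent. Lemma~\ref{lem:mix} gives
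\[
\PP[X_i=0\ \forall i]=(1+O(\tau))\prod_i\varrho(t_i/\delta)\;\PP[X_i\le t_i\ \forall i].
\]
It also gives $\varpi_\delta=(1+O(\tau))\,\varrho(t_i/\delta)\,\PP_{\U^\delta}[X\le t_i]$ for each $i$.

Let $(Y_1^*,\ldots,Y_m^*)$ be the limit in Lemma~\ref{lem:joint}; its marginals have no atoms. The upper and lower limits of $\varpi_\delta^{-m}\PP[X_i=0\ \forall i]$ are both within a factor $1+O(\tau)$ of
\[
\PP[Y_i^*\le t\ \forall i]\Big/\prod_i\PP[Y_*\le t_i].
\]
This number is finite, and it is positive by FKG. Let $t\to0$ and then $\tau\to0$. Using~\eqref{eq:tail}, we see that both limits below exist in $(0,\infty)$ and that
\begin{equation}\label{eq:factor}
\lim_{\delta\to0}\frac{\PP[z_i^\delta\lr\partial D^\delta\ \forall i]}{\varpi_\delta^m}=\prod_i\CR(D_i;z_i)^{-\rr}\ \lim_{t\to0}\frac{\PP[Y_i^*\le t\ \forall i]}{\PP[Y_*\le t]^m}.
\end{equation}
The last limit is conformally invariant, equals $1$ for $m=1$, and factorizes over the blocks.
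\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:multi}}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
By Proposition~\ref{prop:poly}, we may assume that $\bs\gamma^\delta\to\bs\gamma$ almost surely, where $\bs\gamma$ has law $\LF_\beta^{-1}\sum_\alpha\LM_{\alpha,\beta}\LZ_\alpha\QQ_\alpha$. The limit avoids the points $\varphi(z_i)$. Hence the face containing each $z_i^\delta$ is eventually the same as in the limit.

Given the interfaces, $\LA_m^\delta$ occurs exactly when every $z_i^\delta$ lies in a wired face and is connected to the boundary of that face. The faces are independent, and those that are wired and contain some of the points satisfy $(*)$. By~\eqref{eq:factor},
\[
\varpi_\delta^{-m}\,\PP_\beta^\delta[\LA_m^\delta\mid\bs\gamma^\delta]\to\Pi(\bs\gamma)\qquad\text{almost surely.}
\]

Let $E_\eps$ be the event that the interfaces avoid all the discs $B_\eps(z_i)$. On $E_\eps$, the left-hand side is bounded by a constant $C_\eps$, by comparison with the wired measures in these discs and Proposition~\ref{prop:wired}. For all but countably many small $\eps$, bounded convergence gives~\eqref{eq:multi} with $\one_{E_\eps}$ inserted on both sides.

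On $E_\eps^c$, a dual path runs from some $B_{2\eps}(z_i)$ to a fixed positive distance. This is a decreasing event and $\LA_m^\delta$ is increasing, so FKG and RSW give $\PP_\beta^\delta[E_\eps^c\mid\LA_m^\delta]\le C\eps^c$. It follows that $\varpi_\delta^{-m}\PP_\beta^\delta[\LA_m^\delta]$ is bounded. By monotone convergence, $\Pi$ is integrable. Letting $\eps\to0$ proves~\eqref{eq:multi}.

Finally, with positive probability each curve joins the two ends of a free arc and stays close to that arc. On this event $\Pi>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $m=1$ we have
\[
\Pi(\bs\gamma)=\one_{\LW(\bs\gamma;0)}\,\CR(\Omega;z)^{-\rr}\,\CR(\U\setminus\bs\gamma;0)^{-\rr}.
\]
So items 1 and 3 follow from Theorem~\ref{thm:multi}.

For item 2 we use the continuum result~\cite[Lemma~2.8]{FW}, which holds for $\kappa\in(0,6]$ and $\mathfrak r<1-\kappa/8$. It states that the function $\LZ^{(\mathfrak r)}_{\alpha;\mathrm w}=\LZ_\alpha\E_\alpha[\one_{\LW}\CR^{-\mathfrak r}]$ solves~\eqref{eq:BPZ} with $\aleph=\frac{(6-\kappa)(\kappa-2)}{8\kappa}-\mathfrak r$. It also describes each curve under $\QQ_\alpha$ weighted by $\one_{\LW}\CR^{-\mathfrak r}$. Up to the disconnection time, $\gamma_j$ is radial $\SLE_\kappa$ weighted by
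\[
e^{-\aleph t}\prod_{i\ne j}\phi_t'(\theta_i)^h\;\LZ^{(\mathfrak r)}_{\alpha;\mathrm w}(V_t^{(1)},\ldots,\xi_t,\ldots,V_t^{(2N)}),
\]
where $\phi_t$ is the covering map of the Loewner chain.

We have $\rr<1-\kappa/8$, and $\mathfrak r=\rr$ gives $\aleph=\frac{16-\kappa^2}{32\kappa}$. Summing over $\alpha$ with the coefficients $\LM_{\alpha,\beta}$ gives the same two statements for $\LG_\beta$ and the law in item 1. Girsanov's theorem gives the equation for $\xi$.
\end{proof}

\begin{remark}\label{rem:top}
Under the close-Carath\'eodory convergence of~\cite[Definition~3.2]{FW}, the curves $\eta_j^\delta$ themselves converge to $\psi(\gamma_j)$. Away from the marked points this is Lemma~\ref{lem:fjord}. Near $x_j$, let $S_r$ be the crosscut on $\partial B_r(x_j)$ from that definition. Since $x_j^\delta$ is joined to $S_r$ inside $B_r(x_j)$, each fjord behind $S_r$ that leaves this disc has an entirely wired or entirely free boundary. By Lemma~\ref{lem:RSW}, an interface reaches distance $\sqrt r$ in these fjords with probability $O(r^{c/2})$.

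If $\Omega^\delta\subset\Omega$, the same argument with $\chi_\delta=\varphi\circ\psi_\delta$ shows that $\varphi(\eta_j^\delta)$ converges to $\gamma_j$, which is the metric used in~\cite{FW}. Both conclusions hold under the conditional laws, because the proof of Theorem~\ref{thm:multi} shows that their densities are uniformly integrable.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:mix}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
Take $z=0$. For a wired domain $D$, put $u_0(D)=\PP_D[X=0]$ and $u_1(D)=\PP_D[X\le t]$. Fix a large $K$, let $r\ge t$ and $R=Kr$, and suppose that $D\supset B_{16R}$. Let $\Gamma$ be the outermost open circuit around $0$ in $A_{r,R}$, and put
\[
M(D,\gamma)=\PP_D[\Gamma=\gamma,\ \gamma\lr\partial D].
\]
Both events defining $u_0,u_1$ are increasing, and both force $\LC$ to meet $\Gamma$ when $\Gamma$ exists. Identify a circuit with the wired domain inside it. By FKG, RSW and the domain Markov property,
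\begin{equation}\label{eq:rec}
u_i(D)=(1+O(K^{-c}))\sum_\gamma M(D,\gamma)\,u_i(\gamma),\qquad i=0,1.
\end{equation}

With constants independent of $K$, we have
\begin{equation}\label{eq:prod}
M(D,\gamma)\asymp\PP_D[\partial B_{4R}\lr\partial D]\;\PP_{\delta\Z^2}[\Gamma=\gamma,\ \gamma\lr\partial B_{2R}].
\end{equation}
The upper bound follows from mixing across $A_{2R,4R}$. For the lower bound, condition on the edges in $B_R$. By FKG and RSW, it costs only a constant factor to add open circuits in $A_{R,2R}$ and $A_{4R,8R}$ and an open path between them. These join the two connections in~\eqref{eq:prod}, and we apply mixing again.

Put $Q=u_0/u_1$. By~\eqref{eq:rec},
\[
Q(D)=(1+O(K^{-c}))\sum_\gamma p_D(\gamma)\,Q(\gamma),
\]
where $p_D$ is the probability measure proportional to $M(D,\gamma)u_1(\gamma)$. By~\eqref{eq:prod}, there are a probability measure $p$ independent of $D$, and a constant $c_0>0$ independent of $K$, such that $c_0\,p\le p_D\le p/c_0$.

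Let $Q_k^+$ and $Q_k^-$ be the supremum and the infimum of $Q$ over the wired domains containing the disc of radius $(16K)^kt$. The comparison of $p_D$ with $p$ gives $Q_1^+\le CQ_1^-$ and, for $k\ge1$,
\[
Q_{k+1}^+-Q_{k+1}^-\le(1-c_0)(Q_k^+-Q_k^-)+CK^{-c}Q_1^+.
\]
Since $Q_k^-\ge Q_1^-$, we obtain
\[
Q_k^+/Q_k^-\le1+C(1-c_0)^{k-1}+CK^{-c}.
\]
Choose $K$ and $k$ so that the right-hand side is at most $1+\tau$. The lemma holds with $L=(16K)^k$ and $\varrho(t/\delta)=Q_k^-$.
\end{proof}

\end{document}
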